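# A Hille–Yosida theorem for cocycles of non-commutative Bernoulli shifts, and a quantum black noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hellmich, Köstler and Kümmerer proved that the norm-continuous unital cocycles of a non-commutative continuous Bernoulli shift correspond bijectively to bounded additive cocycles satisfying a structure equation. We remove norm continuity. Every weakly continuous contractive cocycle has an unbounded logarithm, and every dissipative unbounded additive cocycle has an exponential. We determine exactly which cocycles are exponentials and which exponentials are unital. In the standard noises all cocycles are exponentials. So are all unitary cocycles over any tracial scalar noise, which extends a theorem of Tsirelson. This fails in general: we construct a type III factor noise that is generated by the entries of one unitary cocycle but has no non-zero centred additive cocycle.

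## 1. Introduction

### 1.1 Setting

A *shift* means an $N$-expected continuous Bernoulli shift [HKK, Def. 3.1.2]. It consists of the following data.

- A von Neumann algebra $\mathcal A$ with separable predual and a faithful normal state $\psi$.
- Subalgebras $\mathcal A_I$, increasing in the interval $I\subset\mathbb R$, with $\psi$-preserving conditional expectations $E_I$. Those of bounded intervals generate $\mathcal A$.
- A pointwise weak\* continuous group $S_t$ of $\psi$-preserving automorphisms with $S_t\mathcal A_I=\mathcal A_{I+t}$. Its fixed point algebra is $N$, with expectation $E_0$.

One requires $E_IE_J=E_0$ whenever $I$ and $J$ have disjoint interiors. The shift is *scalar* if $N=\mathbb C$. A scalar shift $\mathcal C$ has *amplifications* $N\bar\otimes\mathcal C$.

Let $H\supset H_I\supset H_0$ be the GNS spaces of $\mathcal A\supset\mathcal A_I\supset N$. They are $N$-bimodules, and $E_I$ and $S_t$ act on $H$ as bimodule maps. Let $\mathcal E$ be the space of bounded right $N$-linear maps $H_0\to H$, and put $\mathcal E_I=E_I\mathcal E$. This is the Hilbert module of [HKK, §5], with inner product $\langle x|y\rangle=x^*y\in N$. It contains $\mathcal A$ by restriction to $H_0$, and $E_0\mathcal E=N$. We call $x$ *centred* if $E_0x=0$.

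Suppose $I$ lies to the right of $J$. By [HKK, §5.3], the product of $\mathcal A$ extends to an associative product $\mathcal E_I\times\mathcal E_J\to\mathcal E$, jointly strongly continuous on bounded sets, with
$$\langle xy|x'y'\rangle=\langle y|\langle x|x'\rangle y'\rangle,\qquad E_I(xy)=x\,(E_0y),\qquad E_J(xy)=(E_0x)\,y.\tag{1}$$
An *ordered product* is $x_m\cdots x_1$, where $x_k\in\mathcal E_{I_k}$ and $I_{k+1}$ lies to the right of $I_k$.

A *contractive cocycle* is a family $u_t\in\mathcal E_{[0,t]}$ with
$$\|u_t\|\le1,\qquad u_{s+t}=(S_tu_s)u_t,\qquad u_t\to u_0=1\text{ weakly as }t\downarrow0.$$
It is *unital* if $\langle u_t|u_t\rangle=1$, and *unitary* if each $u_t$ is a unitary in $\mathcal A$.

Contractivity gives $u_\delta\to1$ strongly, and $\|(u_{t+\delta}-S_\delta u_t)\xi\|\le\|(u_\delta-1)\xi\|$. So $u$ is strongly continuous. We write
$$u_{[s,t]}=S_su_{t-s},\qquad A_t=E_0u_t,\qquad T_t(a)=\langle u_t|au_t\rangle\quad(a\in N).$$
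By (1), $A$ is a $C_0$-semigroup of contractions in $N$, and $T$ is a pointwise weak\* continuous semigroup of normal positive contractions on $N$.

### 1.2 Previous results

The main theorem of [HKK] (Theorems 6.4.1 and 6.4.4) concerns *norm-continuous* unital cocycles. It puts them in bijection with the additive cocycles $b_t=c_t+tK$ in $\mathcal E$, where $c$ is centred and $K\in N$, that satisfy the structure equation $\langle c_t|c_t\rangle+t(K+K^*)=0$. To my knowledge this is still the best result for general shifts. The following related results are known.

- For tracial $\psi$, Köstler [Kö, Thm 4.1] identifies the logarithms of norm-continuous unitary cocycles. He conjectures that norm continuity can be relaxed.
- Scalar versions for (super-)product systems are in [MS, Thm 5.10] and [BLM]. Norm-continuous units of module product systems are treated in [BBLS].
- Tsirelson [T1], [T2, Thm 8a2] proved that strongly continuous unitary flows over a *commutative* noise are classical.
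- For $N=B(h)$ and Boson Fock noise there is a theory of unbounded coefficients; see [LW] and its references. The associated minimal semigroups and their conservativity were studied by Davies [Da] and Chebotarev [Ch]; see also [SHW].

### 1.3 New results

Let $K$ generate a $C_0$-semigroup of contractions $A_t\in N$ on $H_0$. A *dissipative additive cocycle* with drift $K$ is a family of right $N$-linear maps $b_t:D(K)\to H_{[0,t]}$ such that $b_{s+t}=b_t+S_tb_s$, $E_0b_t=tK$, and $c_t=b_t-tK$ satisfies
$$\|c_t\xi\|^2+2t\operatorname{Re}\langle\xi,K\xi\rangle\le0\qquad(\xi\in D(K)).\tag{2}$$
No closability is assumed. As shown in §3, the formula
$$\langle\xi,\Phi(a)\xi\rangle=\int_0^\infty e^{-s}\langle c_1A_s\xi,\,a\,c_1A_s\xi\rangle\,ds\qquad(\xi\in D(K))$$
defines a positive contraction $\Phi$ on $N$. We call $b$ *conservative* if equality holds in (2) and $\Phi^n(1)\to0$ strongly.

For a partition $\pi$ of a compact interval $I$ into finitely many cells, put $Q_\pi=\sum_{J\in\pi}(E_J-E_0)$. These projections decrease under refinement. The *first chaos* is $H^1_I=\bigcap_\pi Q_\pi H$, with projection $Q_I$.

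Consider the ordered products whose factors have ranges in first chaoses of subintervals of $[0,t]$. Let $P_t$ be the projection onto the closed span of $H_0$ and the ranges of these products. We call $u$ *linearizable* if $P_tu_t=u_t$ for all $t$.

**Theorem A.** *In every shift the following hold.*

1. *Let $u$ be a contractive cocycle and let $K$ be the generator of $E_0u_t$. For $\xi\in D(K)$ the weak limit*
$$\operatorname{Ln}(u)_t\,\xi=\lim_{\operatorname{mesh}\pi\to0}\ \sum_{I\in\pi}(u_I-1)\xi\tag{3}$$
*over partitions of $[0,t]$ exists, and $\operatorname{Ln}(u)$ is a dissipative additive cocycle.*
2. *Every dissipative additive cocycle $b$ is the logarithm of exactly one linearizable contractive cocycle $\operatorname{Exp}(b)$. For this cocycle, (3) converges in norm.*
3. *For every contractive cocycle, $\operatorname{Exp}(\operatorname{Ln}u)_t=P_tu_t$.*
4. *$\operatorname{Exp}(b)$ is unital if and only if $b$ is conservative. In that case it is the only contractive cocycle with logarithm $b$.*

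Let $H^{[n]}$ be the closed span of the ranges of ordered products of $n$ or more centred factors.

**Theorem B.** *A contractive cocycle $u$ is linearizable in each of the following cases.*

- **(a)** *There is a net of positive contractions $p\in N$ tending weak\* to $1$ such that $\lim_{\tau\downarrow0}\|T_s(p)(A_\tau-1)\|=0$ for each $p$ and each $s>0$.*
- **(b)** *The shift is an amplification of a scalar shift with a tracial state, and $u_t\in\mathcal A$ for all $t$.*
- **(c)** *$\bigcap_nH^{[n]}=\{0\}$.*

Condition (c) holds for the Gaussian, Poisson, CCR, CAR and $q$-Gaussian shifts of [HKK, §§4.6–4.7] and for their amplifications. In these examples $H$ is graded by the number of particles carrying a time variable. The part of degree zero is $H_0$, and degrees add under ordered products, so $H^{[n]}$ lies in degrees $\ge n$. For these shifts, **Ln is a bijection from all contractive cocycles onto all dissipative additive cocycles, and from all unital cocycles onto the conservative ones.**

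Part (b) extends Tsirelson's theorem from commutative noises to all tracial scalar noises.

The bijection of [HKK] is the case of bounded $K$. Then (a) holds with $p=1$, and equality in (2) gives $\|\Phi(1)\|\le1-(1+2\|K\|)^{-1}$, so conservativity is automatic.

For unbounded $K$ it is not automatic. Take $N=B(\ell^2)$ and $c_t=L\otimes B_t$, where $B$ is Brownian motion and $Le_n=ne_{n+1}$, and let $K=-\frac12L^*L$. Equality holds in (2), but $\Phi^m(1)e_1=\prod_{n\le m}\frac{n^2}{1+n^2}\,e_1\not\to0$.

Our last theorem shows that linearizability cannot be dropped, even for unitary cocycles.

**Theorem C.** *There are a scalar shift $\mathcal C$ and a unitary cocycle $u$ of $\mathcal A=B(\ell^2)\bar\otimes\mathcal C$ with the following properties.*

1. *$\mathcal C$ is a type III factor. The algebras of non-overlapping intervals are freely independent, and $\mathcal C_I\vee\mathcal C_J=\mathcal C_{I\cup J}$ whenever $I\cup J$ is an interval (local minimality).*
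2. *$\mathcal A_{[0,t]}$ is generated by $N$ and $\{u_s:s\le t\}$.*
3. *The first chaos is zero. Hence there is no non-zero centred additive cocycle.*
4. *The cocycle $u$ is not linearizable. For $0\ne\xi\in D(K)$ and $t>0$, inequality (2) is strict and (3) does not converge in norm. Infinitely many unitary cocycles have the same logarithm as $u$.*

*Properties 2–4 also hold in a shift with a tracial state and $N=\ell^\infty$.*

Thus in Theorem B(b) neither the trace nor the tensor product form can be omitted. Theorem C also bears on three statements in the literature.

- It gives a locally minimal quantum black noise, whose existence was conjectured in [HKK, Remark 4.7.7]. Its increments are free rather than commuting.
- The shift $\mathcal A$ is a non-trivial white noise in the sense of [HKK, Def. 6.5.2]. So [HKK, Cor. 6.5.7] must be restricted to norm-continuous cocycles.
- Norm convergence of (3) on a dense domain, for all unitary cocycles of tracial shifts, is announced without proof in [Kö, §7]. Only weak convergence holds in that generality.

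We do not characterise which conservative cocycles have a *unitary* exponential.

## 2. The first chaos

Iterating (1) gives, for ordered products over the same partition,
$$\langle x_m\cdots x_1|y_m\cdots y_1\rangle=\big\langle x_1\big|\cdots\langle x_{m-1}|\langle x_m|y_m\rangle y_{m-1}\rangle\cdots y_1\big\rangle.\tag{4}$$
We often use the following consequence.

**(O)** Two such products have orthogonal ranges if, in some cell, their factors have ranges in orthogonal left $N$-invariant subspaces.

**Lemma 1.**

1. *Let $\pi_n$ be partitions of $I$, and let $\eta_n=\sum_{J\in\pi_n}\eta_{n,J}$ be a bounded sequence with $\eta_{n,J}\in H_J\ominus H_0$ and $\max_J\|\eta_{n,J}\|\to0$. Then $\eta_n-Q_I\eta_n\to0$ weakly.*
2. *$Q_\pi\to Q_I$ strongly as $\operatorname{mesh}\pi\to0$.*
3. *There is a Hilbert space $\mathcal K$ with commuting normal left and right $N$-actions such that $H^1_I=L^2(I,\mathcal K)$ for all $I$. Here $S_t$ acts by translation and $N$ acts pointwise.*

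*Proof.* 1. Fix a partition $\pi$. All but at most $\#\pi$ cells of $\pi_n$ lie inside a cell of $\pi$, so $\|\eta_n-Q_\pi\eta_n\|\to0$. Hence every weak cluster point of $(\eta_n)$ lies in $H^1_I$.

2\. We have $E_{[s,t]}-E_0\le E_{(-\infty,t]}-E_{(-\infty,s]}$, and $E_{(-\infty,t]}=S_tE_{(-\infty,0]}S_{-t}$ is strongly continuous in $t$. So part 1 applies to $Q_{\pi_n}\eta$ when the meshes tend to zero. Weak convergence of projections to a projection is strong convergence.

3\. The definition gives $H^1_{[r,t]}=H^1_{[r,s]}\oplus H^1_{[s,t]}$. Let $H^1$ be the closed span of all the $H^1_I$, and let $H^1_+$ be the closed span of those with $I\subset[0,\infty)$. The spaces $S_tH^1_+$ decrease in $t$, have zero intersection, and have dense union in $H^1$.

The translation representation theorem [LP, Ch. II] gives $H^1=L^2(\mathbb R,\mathcal K)$ with $S_t$ acting by translation and $H^1_+=L^2(\mathbb R_+,\mathcal K)$. Then $H^1_I=L^2(I,\mathcal K)$. Both $N$-actions commute with translations and with multiplication by indicators of intervals, so they act on $\mathcal K$ alone. ∎

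If $b$ is a dissipative additive cocycle, additivity shows that $c_t\xi\in H^1_{[0,t]}$. It also shows that $c_t\xi$ is the restriction to $[0,t]$ of a translation-invariant, hence constant, function. So dissipative additive cocycles are exactly the families
$$b_t\xi=tK\xi+1_{[0,t]}L\xi,$$
where $L:D(K)\to\mathcal K$ is right $N$-linear and
$$\|L\xi\|^2\le-2\operatorname{Re}\langle\xi,K\xi\rangle.\tag{5}$$
We identify $b$ with $(K,L)$. By (5), $L$ is continuous in the graph norm of $K$.

Put $\Pi_I=E_0+Q_I$. If $I$ is adjacent to $J$ on its right, then (1) gives, for $x\in\mathcal E_I$ and $y\in\mathcal E_J$,
$$\Pi_{I\cup J}(xy)=(E_0x)(E_0y)+(Q_Ix)(E_0y)+(E_0x)(Q_Jy).\tag{6}$$

## 3. Proof of Theorem A

A *jet* is a pair $(A,w)$, where $A$ is a $C_0$-semigroup of contractions in $N$, each $w_t\in\mathcal E$ has range in $H^1_{[0,t]}$, and
$$w_{s+t}=(S_tw_s)A_t+A_sw_t,\qquad A_t^*A_t+\langle w_t|w_t\rangle\le1.\tag{7}$$
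By (6), every contractive cocycle has a jet $(E_0u_t,\,Q_{[0,t]}u_t)$. For $I=[s,t]$ we write $A_I=A_{t-s}$ and $w_I=S_sw_{t-s}$.

**Lemma 2.** *Jets correspond bijectively to pairs $(K,L)$ satisfying (5), through $A_t=e^{tK}$ and*
$$(w_t\xi)(s)=A_{t-s}LA_s\xi\qquad(0\le s\le t,\ \xi\in D(K)).\tag{8}$$

*Proof.* Given $(K,L)$, inequality (5) yields
$$\int_0^t\|LA_s\xi\|^2ds\le\|\xi\|^2-\|A_t\xi\|^2.$$
So (8) extends to an element $w_t\in\mathcal E$, and (7) holds.

Conversely, let $(A,w)$ be a jet and put $m_t\xi=\int_0^t(w_t\xi)(s)\,ds\in\mathcal K$. By (7),
$$m_{s+t}=m_sA_t+A_sm_t,\qquad\|m_t\xi\|^2\le t\,(\|\xi\|^2-\|A_t\xi\|^2).$$
Hence $G_t(\xi,\zeta)=(A_t\xi,\ m_t\xi+A_t\zeta)$ is a $C_0$-semigroup on $H_0\oplus\mathcal K$.

For $\xi\in D(K)$ the quotients $t^{-1}(G_t-1)(\xi,0)$ stay bounded as $t\downarrow0$. A weak cluster point $y$ satisfies $(G_s-1)(\xi,0)=\int_0^sG_ry\,dr$. So $(\xi,0)$ lies in the domain of the generator of $G$. (This standard argument is also used in [LW].)

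Therefore $L\xi=\lim_{t\downarrow0}m_t\xi/t$ exists in norm. The map $L$ is right $N$-linear and satisfies (5). Applying (7) twice gives
$$\int_s^{s+\delta}(w_t\xi)(r)\,dr=A_{t-s-\delta}\,m_\delta A_s\xi.$$
Dividing by $\delta$ and using Lebesgue's differentiation theorem proves (8). Finally, (8) forces $L\xi=\lim m_t\xi/t$, so the two constructions are mutually inverse. ∎

The next step is a module version of the lifting of units from inclusion systems in [BM].

**Lemma 3.** *Each jet belongs to exactly one linearizable contractive cocycle. If $u$ is any contractive cocycle with that jet, the linearizable one is $P_tu_t$.*

*Proof.* For a partition $\pi=(I_1,\dots,I_m)$ of $I$, let $\Pi_\pi$ project onto the closed span of the ranges of $x_m\cdots x_1$ with $x_k\in\Pi_{I_k}\mathcal E$. By additivity of the first chaos, $\Pi_\pi$ increases under refinement. For $I=[0,t]$ its supremum is $P_t$. We have
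$$\Pi_\pi(y_m\cdots y_1)=(\Pi_{I_m}y_m)\cdots(\Pi_{I_1}y_1)\qquad(y_k\in\mathcal E_{I_k}).\tag{9}$$
Indeed, by (4) both sides have the same inner product with each such $x_m\cdots x_1$, because $\Pi_{I_k}$ commutes with $N$.

Given a jet, define the contractions
$$X_\pi=(A_{I_m}+w_{I_m})\cdots(A_{I_1}+w_{I_1}).$$
By (6), (7) and induction on $m$, we get $\Pi_IX_\pi=A_I+w_I$. So by (9), $\Pi_\pi X_{\pi'}=X_\pi$ whenever $\pi'$ refines $\pi$.

For each $\xi$, the net $X_\pi\xi$ is thus a bounded Hilbert space martingale, and it converges. The strong limit $U_I\in\mathcal E_I$ satisfies $\Pi_\pi U_I=X_\pi$.

The family $U$ is shift covariant. Strong continuity of the product gives $U_{[r,t]}=U_{[s,t]}U_{[r,s]}$. Also $U_t=U_{[0,t]}$ satisfies
$$\|(U_t-1)\xi\|^2\le2\operatorname{Re}\langle\xi,(1-A_t)\xi\rangle\to0.$$
So $U$ is a linearizable contractive cocycle with the given jet.

If $u$ has the same jet, (9) gives $\Pi_\pi u_t=X_\pi$, and hence $P_tu_t=U_t$. ∎

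Define $\operatorname{Exp}(K,L)$ to be this cocycle. For any contractive cocycle put
$$v_I=u_I-A_I,\qquad r_I=(1-\Pi_I)u_I=v_I-w_I.$$

**Lemma 4.** *For $u=\operatorname{Exp}(K,L)$ and $\xi\in D(K)$,*
$$\|u_t\xi\|^2=\|A_t\xi\|^2+\int_0^t\langle LA_s\xi,\,T_{t-s}(1)LA_s\xi\rangle\,ds.\tag{10}$$

*Proof.* Let $\pi$ be a partition of $[0,t]$ with cells $I_k=[t_{k-1},t_k]$. Telescoping gives
$$u_t=A_t+\sum_ku_{[t_k,t]}\,w_{I_k}A_{t_{k-1}}+R_\pi,\qquad R_\pi=\sum_ku_{[t_k,t]}\,r_{I_k}A_{t_{k-1}}.$$
By (O), all the terms have mutually orthogonal ranges, and $\Pi_\pi R_\pi=0$. Hence
$$\|R_\pi\xi\|^2=\langle R_\pi\xi,(1-\Pi_\pi)u_t\xi\rangle.$$
Since $u$ is linearizable, $R_\pi\xi\to0$ under refinement.

By (1) and (8), the middle sum contributes
$$\sum_k\int_{I_k}\big\langle A_{t_k-s}LA_s\xi,\ T_{t-t_k}(1)A_{t_k-s}LA_s\xi\big\rangle\,ds$$
to $\|u_t\xi\|^2$. This tends to the integral in (10) as the mesh tends to zero. ∎

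**Proof of parts 1–3.** Let $u$ be a contractive cocycle whose jet corresponds to $(K,L)$, and let $\xi\in D(K)$. Write
$$\sum_{I\in\pi}(u_I-1)\xi=\sum(A_I-1)\xi+\sum w_I\xi+\sum r_I\xi.$$
The first sum converges in norm to $tK\xi$. By (8), the second converges in norm to $1_{[0,t]}L\xi$.

The terms of the third sum are orthogonal to each other and to $H^1$, and
$$\|r_I\xi\|^2\le\|\xi\|^2-\|A_I\xi\|^2\le2|I|\,\|\xi\|\,\|K\xi\|.$$
So the third sum tends weakly to zero by Lemma 1. Hence $\operatorname{Ln}(u)=(K,L)$.

If $u$ is linearizable, then (8) and (10) give
$$\|r_{[0,\delta]}\xi\|^2\le\int_0^\delta\big(\|LA_s\xi\|^2-\|A_{\delta-s}LA_s\xi\|^2\big)ds=o(\delta).$$
So the third sum tends to zero in norm. The remaining assertions are Lemmas 2 and 3.

**Proof of part 4.** We follow the Kato–Davies method for minimal semigroups [Da]. The formula $(V\xi)(s)=e^{-s/2}LA_s\xi$, for $s\ge0$, defines a contraction $V\in\mathcal E$. Then $\Phi(a)=\langle V|aV\rangle$, so $\Phi$ is a normal positive contraction on $N$.

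Put $\Theta=\int_0^\infty e^{-s}A_s^*A_s\,ds$ and $\Delta=1-\Theta-\Phi(1)$. Integration by parts gives, for $\xi\in D(K)$,
$$\langle\xi,\Delta\xi\rangle=\int_0^\infty e^{-s}\big(-2\operatorname{Re}\langle A_s\xi,KA_s\xi\rangle-\|LA_s\xi\|^2\big)ds.$$
So $\Delta\ge0$, and $\Delta=0$ exactly when equality holds in (5).

For $0<\kappa\le1$ let $u^\kappa=\operatorname{Exp}(K,\kappa L)$ and $g_\kappa=\int_0^\infty e^{-t}\langle u^\kappa_t|u^\kappa_t\rangle\,dt$. The Laplace transform of (10) is
$$g_\kappa=\Theta+\kappa^2\Phi(g_\kappa).$$
Iterating gives $g_\kappa=\sum_n\kappa^{2n}\Phi^n(\Theta)$ for $\kappa<1$, and $g_1\ge\sum_n\Phi^n(\Theta)$.

The norm $\|u^\kappa_t\xi\|$ is the supremum over $\pi$ of the corresponding norms $\|X_\pi\xi\|$. It is therefore lower semicontinuous in $\kappa$, and Fatou's lemma gives $g_1=\sum_n\Phi^n(\Theta)$. Telescoping,
$$1-g_1=\sum_{n\ge0}\Phi^n(\Delta)+\lim_n\Phi^n(1).$$
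The cocycle $u^1$ is unital exactly when $g_1=1$, that is, exactly when $b$ is conservative.

In that case, let $u$ be any contractive cocycle with logarithm $b$. Then $P_tu_t$ is an isometry and $u_t$ is a contraction, so $u_t=P_tu_t$. ∎

## 4. Proof of Theorem B

The use of random sets, and of compactness in part (b), is adapted from Tsirelson [T1].

Fix $t>0$ and a unit vector $\xi\in H_0$. Let $\pi_k$ be the partition of $[0,t]$ into $2^k$ equal cells. For $F\subset\pi_k$, let $u^F$ be the ordered product with factor $v_I$ for $I\in F$ and factor $A_I$ otherwise. Then $u_t=\sum_Fu^F$, and the terms have orthogonal ranges by (O). Put $\mu_k(F)=\|u^F\xi\|^2$.

**Lemma 5.** $\displaystyle\|(1-P_t)u_t\xi\|^2\le\lim_{n\to\infty}\sup_k\mu_k(\#F\ge n)$.

*Proof.* If $I$ has left half $I'$ and right half $I''$, then
$$A_I=A_{I''}A_{I'},\qquad v_I=v_{I''}v_{I'}+v_{I''}A_{I'}+A_{I''}v_{I'}.$$
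So $\mu_k$ is the image of $\mu_{k+1}$ under the map that replaces each cell by its parent. Kolmogorov's extension theorem gives a measure $\mu$, of mass $\|u_t\xi\|^2$, on compatible sequences $(F_k)$. The numbers $\#F_k$ are non-decreasing. The right side of the lemma equals $\mu(\sup_k\#F_k=\infty)$.

For $l\ge k$, the equality $\#F_l=\#F_k$ means that $F_l$ has at most one cell inside each cell of $\pi_k$. By (1), the terms of $u_I$ with exactly one factor $v_J$, $J\in\pi_l$, sum to $Q_{\pi_l|I}\,u_I$. Therefore
$$\mu(\#F_l=\#F_k)=\Big\|\prod_{I\in\pi_k}\big(A_I+Q_{\pi_l|I}\,u_I\big)\,\xi\Big\|^2,$$
where the product is ordered. By Lemma 1 and (9), this tends to $\|\Pi_{\pi_k}u_t\xi\|^2$ as $l\to\infty$. Letting $k\to\infty$ gives $\mu(\sup_k\#F_k<\infty)\le\|P_tu_t\xi\|^2$. ∎

**Proof of (c).** The vector $\zeta=\sum_{\#F\ge n}u^F\xi$ lies in $H^{[n]}$, and
$$\mu_k(\#F\ge n)=\|\zeta\|^2=\langle\zeta,u_t\xi\rangle.$$
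So $\|\zeta\|$ is at most the norm of the projection of $u_t\xi$ onto $H^{[n]}$. This bound is independent of $k$ and tends to zero. Apply Lemma 5.

**Proof of (a).** Fix $p$ in the net and $\lambda>0$, and put $g=\int_0^\infty\lambda e^{-\lambda s}T_s(p)\,ds$. Then $0\le g\le1$ and $T_s(g)\le e^{\lambda s}g$. By dominated convergence, $\|g(A_\tau-1)\|\to0$ as $\tau\downarrow0$. Given $\varepsilon>0$, we can thus choose $\tau>0$ with
$$g\le\varepsilon+A_\tau^*gA_\tau\le\varepsilon+A_\tau^*A_\tau.$$

Fix $k$, and put $\delta=2^{-k}t$ and $z=e^{-\lambda\delta}$. Split $T_\delta=D_0+D_1$, where
$$D_0(a)=A_\delta^*aA_\delta,\qquad D_1(a)=\langle v_{[0,\delta]}|av_{[0,\delta]}\rangle.$$
Define
$$\Psi=\sum_{j\ge0}z^{j+1}D_0^jD_1,\qquad\theta=(1-z)\sum_{j\ge0}z^jD_0^j(1).$$
From $D_1(1)\le1-D_0(1)$ we get $\Psi(1)\le1-\theta$. Hence $\sum_n\Psi^n(\theta)\le1$.

Since $A_s^*A_s$ decreases in $s$, the terms with $j\delta\le\tau$ give $\theta\ge(1-e^{-\lambda\tau})A_\tau^*A_\tau$. So $g\le\varepsilon+C\theta$, where $C=(1-e^{-\lambda\tau})^{-1}$ does not depend on $k$.

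Let $M_n(a)=\sum_{\#F\ge n}\langle u^F|au^F\rangle$. By (4), $M_n$ is the sum of all words of length $2^k$ in $D_0,D_1$ that contain at least $n$ letters $D_1$. Cut each word after its $n$-th letter $D_1$. If the initial part has length $j$, its possible continuations sum to $T_{t-j\delta}$, and $T_{t-j\delta}(g)\le e^{\lambda t}z^jg$. Therefore
$$M_n(g)\le e^{\lambda t}\Psi^n(g)\le e^{\lambda t}\big(\varepsilon+C\Psi^n(\theta)\big).$$
Since $M_n(g)$ decreases in $n$, averaging over $1,\dots,n$ gives $M_n(g)\le e^{\lambda t}(\varepsilon+C/n)$. Also $M_n(1-g)\le T_t(1-g)$. Thus, uniformly in $k$,
$$\mu_k(\#F\ge n)\le\langle\xi,T_t(1-g)\xi\rangle+e^{\lambda t}(\varepsilon+C/n).$$

Letting $n\to\infty$ and then $\varepsilon\to0$, Lemma 5 gives
$$\|(1-P_t)u_t\xi\|^2\le\langle\xi,T_t(1-g)\xi\rangle.$$
Now let $\lambda\to\infty$, so that $g\to p$ weak\*, and then let $p\to1$. The right side tends to zero because $T_t$ is normal.

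**Proof of (b).** Let $\mathcal A=N\bar\otimes\mathcal C$, and let $\varphi$ be the trace on $\mathcal C$. In any amplification, $P_t=1\otimes P_t^{\mathcal C}$. So $u$ is linearizable exactly when all slices $(\omega\otimes\mathrm{id})(u_t)$, for $\omega\in N_*$, lie in the range of $P_t^{\mathcal C}$. This condition does not change if we enlarge $N\subset B(h)$ to $B(h)$. So we may assume $N=B(h)$.

For a finite-rank projection $p$, traciality gives
$$\operatorname{Tr}T_s(p)=(\operatorname{Tr}\otimes\varphi)(u_s^*pu_s)=(\operatorname{Tr}\otimes\varphi)(pu_su_s^*p)<\infty.$$
Hence $T_s(p)$ is compact. Since $A_\tau^*\to1$ strongly, $\|T_s(p)(A_\tau-1)\|\to0$. Part (a) applies. ∎

## 5. Proof of Theorem C

We dilate a Markov chain that leaves every state at a positive rate but never jumps directly to another state. It is a K-process in the sense of Fontes and Mathieu [FM]. We prove the estimate we need for it below.

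### Step 1. Discrete models

Let $e_1,e_2,\dots$ be the basis of $\ell^2$, with matrix units $e_{ij}$. Let $\rho$ denote both $\operatorname{diag}(2^{-i})$ and the state it defines.

Fix $n$ and put $\epsilon=8^{-n}$. Choose $\alpha_{ij}\in[0,\pi/2]$ with $\sin^2\alpha_{ij}=\epsilon2^{i+j}/n$ for distinct $i,j\le n$, and $\alpha_{ij}=0$ otherwise. Define a unitary by
$$W(e_i\otimes e_j)=\cos\alpha_{ij}\;e_i\otimes e_j+\mathrm i\sin\alpha_{ij}\;e_j\otimes e_i.$$
It commutes with $z\otimes z$ for every diagonal unitary $z$.

Let $(\mathcal F,\varphi_{\mathcal F})$ be the von Neumann free product of copies of $(B(\ell^2),\rho)$ indexed by $\mathbb Z$. Let $\gamma_z$ be the free product of the automorphisms $\operatorname{Ad}z$. The modular group of $\varphi_{\mathcal F}$ is $r\mapsto\gamma_{\rho^{\mathrm ir}}$ [Dy].

Let $W^{(l)}\in B(\ell^2)\bar\otimes\mathcal F$ be $W$ with its second leg in copy $l$. Let $u^n_{[s,t]}$ be the product of the $W^{(l)}$ with $s<l\epsilon\le t$, later factors standing to the left. Its matrix entries satisfy $\gamma_z(x^n_{ij})=\bar z_iz_jx^n_{ij}$.

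Suppose this product has $k$ factors, so that $k\epsilon\to t-s$ as $n\to\infty$. By independence of the factors,
$$\varphi_{\mathcal F}(x^n_{ji})=\delta_{ij}\Big(\sum_l2^{-l}\cos\alpha_{il}\Big)^k\longrightarrow\delta_{ij}\,e^{-2^{i-1}(t-s)}.$$

The map $a\mapsto(\mathrm{id}\otimes\rho)(W^*aW)$ acts on diagonal matrices as a stochastic matrix $\mathsf p$. Its non-zero off-diagonal entries are $\mathsf p(i,j)=\epsilon2^i/n$ for distinct $i,j\le n$. This matrix is reversible with respect to $\rho$, so
$$\varphi_{\mathcal F}(x^{n*}_{ji}x^n_{ji})=\mathsf p^k(i,j)\le2^{i-j}.$$

For $i,j\le D\le n$ we claim that
$$\mathsf p^k(i,j)\le\delta_{ij}(1-\epsilon2^i)^k+k\epsilon2^i\Big(\frac1D+k\epsilon2^D\Big).\tag{11}$$
At each step the chain in state $l\le n$ is refreshed with probability $\epsilon2^l$, and its new state is then uniform on $\{1,\dots,n\}$. The first term in (11) accounts for paths with no refresh. A refresh occurs within $k$ steps with probability at most $k\epsilon2^i$.

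Conditionally on this, consider the first refresh that lands in $\{1,\dots,D\}$. It lands on $j$ with probability $1/D$. If it lands elsewhere, the chain can be at $j$ at time $k$ only if another refresh follows within $k$ steps. That has probability at most $k\epsilon2^D$. This proves (11).

### Step 2. The limit shift

Let $\mathfrak B$ be the universal unital C\*-algebra generated by contractions $x_{ij}(s,t)$, $s\le t$. Let $\gamma_z$ act on it by $x_{ij}\mapsto\bar z_iz_jx_{ij}$. The models of Step 1 define $\gamma$-invariant states on $\mathfrak B$ that are KMS for $r\mapsto\gamma_{\rho^{\mathrm ir}}$. Their limit $\varphi$ along a free ultrafilter has the same properties.

Let $\mathcal C$ be the von Neumann algebra generated in the GNS representation of $\varphi$. By the KMS property, $\varphi$ is faithful on $\mathcal C$ with modular group $\gamma_{\rho^{\mathrm ir}}$ [BR, §5.3]. Put $\mathcal A=B(\ell^2)\bar\otimes\mathcal C$ and $\psi=\rho\otimes\varphi$, and write $\|x\|_2=\psi(x^*x)^{1/2}$.

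*Unitarity.* The matrix $u_{[s,t]}=(x_{ij}(s,t))$ is a contraction in $\mathcal A$, since its finite sections are. It is fixed by all $\operatorname{Ad}z\otimes\gamma_z$, so it lies in the centralizer of $\psi$. The bound $\mathsf p^k(i,j)\le2^{i-j}$ and dominated convergence give $\sum_j\varphi(x_{ji}^*x_{ji})=1$. Hence $\psi(uu^*)=\psi(u^*u)=1$, and $u_{[s,t]}$ is unitary.

*Multiplicativity.* In each model, and hence in the limit,
$$\Big\|x_{ij}(r,t)-\sum_{l\le D}x_{il}(s,t)\,x_{lj}(r,s)\Big\|_2^2\le\sum_{l>D}2^{j-l}.$$
So $u_{[r,t]}=u_{[s,t]}u_{[r,s]}$.

*Continuity.* We have $E_0u_{[s,t]}=e^{(t-s)K}$ with $K=-\operatorname{diag}(2^{i-1})$. Thus $\|u_{[s,t]}-1\|_2\to0$ as $t-s\to0$. Since $\psi$ is a trace on its centralizer, $u_{[s,t]}$ is strongly\* continuous in $(s,t)$. In particular $\mathcal C$ has separable predual.

*Stationarity.* The state $\varphi$ is invariant under dyadic translations of the time variables. By continuity it is invariant under all translations. They therefore define a pointwise weak\* continuous group $S$ of automorphisms of $(\mathcal C,\varphi)$.

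*Filtration.* Let $\mathcal C_I$ be generated by the $x_{ij}(s,t)$ with $s,t\in I$. It is invariant under the modular group, so $E_I$ exists by Takesaki's theorem. Algebras of non-overlapping intervals are free, because freeness holds in each model and passes to limits. Hence $\varphi(yS_tx)\to\varphi(y)\varphi(x)$ as $t\to\infty$, first for local elements and then for all elements. So $S$ has trivial fixed point algebra.

Thus $\mathcal C$ is a scalar shift and $u_t=u_{[0,t]}$ is a unitary cocycle. Multiplicativity and continuity give local minimality and property 2.

Finally, (11) gives, for all $D\ge i,j$,
$$\|x_{ji}(0,t)-\delta_{ij}\|_2^2\le\delta_{ij}\big(1-e^{-2^{i-1}t}\big)^2+2^it\,(D^{-1}+2^Dt).$$
Since $D$ is arbitrary, the left side is $o(t)$. So for each fixed projection $p=e_{11}+\dots+e_{dd}$,
$$\beta_I:=\|p(u_I-1)p\|_2=o(|I|^{1/2})\qquad(|I|\to0).\tag{12}$$

### Step 3. The first chaos vanishes

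Say that $y\in\mathcal A$ has *weight* $\lambda$ if $\sigma^\psi_r(y)=\lambda^{\mathrm ir}y$. Then $y\Omega=\lambda^{-1/2}Jy^*J\Omega$, where $\Omega$ is the GNS vector and $J$ is the modular conjugation. Hence
$$\|xy\|_2\le\lambda^{-1/2}\|y\|\,\|x\|_2\qquad(x\in\mathcal A).\tag{13}$$
For $f,g$ in the centralizer, Cauchy–Schwarz and (13) give
$$\|fyg\|_2^2=\psi(y^*f^*f\,y\,gg^*)\le\lambda^{-1/2}\|y\|^2\,\|ff^*\|_2\,\|g^*g\|_2.\tag{14}$$

Fix $d$ and $p$ as in (12). Let $\mathcal S$ be the set of contractions in $B(\ell^2)$ that are diagonal or are multiples of some $e_{ij}$ with $i,j\le d$. This set is closed under products. Its elements commute with $p$ and have weights in $[2^{-d},2^d]$.

*The expectation $E_0$ maps every word in $\mathcal S$ and the $u_J^{\pm1}$ into $\mathcal S$.* Indeed, $\operatorname{Ad}z\otimes\gamma_z$ multiplies such a word by a character $\chi(z)$ that depends only on $z_1,\dots,z_d$. The $(i,j)$ entry of its expectation vanishes unless $\chi(z)=z_i\bar z_j$ for all $z$. This forces the expectation to lie in $\mathcal S$.

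Now fix a word
$$\omega=p\,a_0u_{J_1}^{\pm1}a_1\cdots u_{J_m}^{\pm1}a_m\,p\qquad(a_l\in\mathcal S).$$
As $d$ and $m$ vary, such words are total in $H$. Let $I$ be a compact interval whose interior contains no endpoint of any $J_l$. We claim that
$$\|(E_I-E_0)\omega\|_2\le C(d,m)\,\beta_I.\tag{15}$$

Let $\mathcal X$ be the set of words in $\mathcal S$ and $u_I^{\pm1}$. Let $\mathcal Y$ be the set of words in $\mathcal S$ and those $u_J^{\pm1}$ for which $J$ does not overlap $I$. Splitting each $u_{J_l}$ at the endpoints of $I$ writes $\omega$ as an alternating product $z_1\cdots z_q$ of elements of $\mathcal X$ and $\mathcal Y$. Here $q\le2m+1$, and there are at most $m$ factors $u_I^{\pm1}$.

The algebras generated by $\mathcal X$ and $\mathcal Y$ are free over $B(\ell^2)$. So for $q\ge2$,
$$E_I\prod_l(z_l-E_0z_l)=0.$$
Expand this product. In every term other than $z_1\cdots z_q$, some letter is replaced by an element of $\mathcal S$. That element can be absorbed into a neighbour, giving a shorter alternating product. For $q=1$, $E_Iz_1$ is either $z_1\in\mathcal X$ or $E_0z_1\in\mathcal S$.

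By induction on $q$, the element $E_I\omega=p(E_I\omega)p$ is a signed sum of words
$$p\,a_0'u_I^{\pm1}a_1'\cdots u_I^{\pm1}a_r'\,p\qquad(r\le m,\ a'_l\in\mathcal S).$$
The number of these words is bounded in terms of $m$.

In each such word write $u_I^{\pm1}=1+(u_I^{\pm1}-1)$ and expand. Let $v$ and $v'$ stand for elements of the form $u_I^{\pm1}-1$. There are three kinds of terms.

- The term with no factor $v$ lies in $N$, so $1-E_0$ annihilates it.
- A term with one such factor has the form $a\,(pvp)\,a'$ with $a,a'\in\mathcal S$. By (13), its $2$-norm is at most $2^{d/2}\beta_I$.
- A term with two or more such factors has the form $a\,(pv)\,y\,(v'p)\,a'$. Here $\|y\|\le2^m$ and $y$ has weight at least $2^{-md}$. By unitarity,
$$(pv)(pv)^*=(v'p)^*(v'p)=p(2-u_I-u_I^*)p,$$
and this element has $2$-norm at most $2\beta_I$. By (13) and (14), the term has $2$-norm at most $C(d,m)\beta_I$.

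This proves (15).

Take any $R$ such that all the $J_l$ lie in $[-R,R]$. Consider partitions $\pi$ of $[-R,R]$ that contain the endpoints of the $J_l$. By (12) and (15),
$$\|Q_{[-R,R]}\,\omega\Omega\|^2\le\|Q_\pi\omega\Omega\|^2\le C(d,m)^2\sum_{I\in\pi}\beta_I^2\longrightarrow0$$
as the mesh tends to zero. So the first chaos of $\mathcal A$ is zero, and hence so is that of $\mathcal C$. This is property 3.

### Step 4. The remaining assertions

By (12), $\|x_{11}(0,t)\|_2^2=1-2t+o(t)$, which is less than $1$ for small $t>0$. So $y=x_{j1}(0,t)\ne0$ for some $j\ne1$. This element is centred and has weight different from $1$. Thus $\varphi$ is not a trace. A scalar shift with a non-tracial state is of type III [HKK, Thm 3.2.1], so $\mathcal C$ is of type III.

Let $c\in\mathcal C$ be central with $\varphi(c)=0$, and put $c_R=E_{[-R,R]}c$. By freeness and (13),
$$\sqrt2\,\|c_R\|_2\|y\|_2=\|[c_R,S_Ry]\|_2=\|[c_R-c,S_Ry]\|_2\longrightarrow0\qquad(R\to\infty).$$
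Hence $c=0$, and $\mathcal C$ is a factor. This completes property 1.

Since the first chaos is zero, $P_t=E_0$ and $\operatorname{Ln}(u)_t=tK$. As $K\le-1$, the cocycle $u$ is not linearizable and (2) is strict.

The centred part of the sum in (3) has squared norm
$$\sum_{I\in\pi}\big(\|\xi\|^2-\|A_I\xi\|^2\big)\longrightarrow-2t\langle\xi,K\xi\rangle>0.$$
Its weak limit is zero, so (3) does not converge in norm.

For diagonal unitaries $z$, the unitary cocycles $zu_tz^*$ all have logarithm $tK$. Infinitely many of them are distinct, because $y\ne0$. This proves property 4.

For the tracial example, let $\mathcal M_I$ be generated by the diagonal algebra $\ell^\infty$ and the $u_J$ with $J\subset I$. The algebra $\mathcal M=\mathcal M_{\mathbb R}$ is fixed pointwise by every $\operatorname{Ad}z\otimes\gamma_z$. So $\psi$ is a trace on $\mathcal M$, and $E_0\mathcal M=\ell^\infty$. Thus $\mathcal M$ is an $\ell^\infty$-expected shift containing $u$. Its first chaos is contained in that of $\mathcal A$, so it is zero. The proof of property 4 applies unchanged. ∎
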